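\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Sign-changing and semi-nodal solutions of a nonlinear
Schr\"odinger system via a weighted energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
\[
\begin{cases}
-\Delta u_1+\la_1u_1=\mu_1u_1^3+\beta u_1u_2^2, & x\in\Om,\\
-\Delta u_2+\la_2u_2=\mu_2u_2^3+\beta u_1^2u_2, & x\in\Om,\\
u_1=u_2=0 & \text{on }\partial\Om,
\end{cases}
\]
in a smooth bounded domain of $\R^2$ or $\R^3$, with $\la_i,\mu_i>0$ and
$\beta<0$. Chen, Lin and Zou proved that it has an unbounded sequence of
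solutions with both components changing sign. We give a short proof of their
theorem. The energy is multiplied by a weight which vanishes unless both
components change sign. At positive levels the product satisfies the Cerami
condition, and all its critical points are sign-changing solutions. The
gradient flow and the classical Borsuk--Ulam theorem then finish the proof,
without constraints, invariant cones or index theory. The same argument yields
their results on least energy sign-changing solutions, on semi-nodal solutions,
and on radial solutions in the entire space.
\end{abstract}

\section{Introduction}

Standing waves $\Phi_i=e^{\sqrt{-1}\,\la_it}u_i(x)$ of two coupled
Gross--Pitaevskii equations, a model for binary Bose--Einstein condensates and
for beams in Kerr media, are governed by the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+\la_1u_1=\mu_1u_1^3+\beta u_1u_2^2, & x\in\Om,\\
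-\Delta u_2+\la_2u_2=\mu_2u_2^3+\beta u_1^2u_2, & x\in\Om,\\
u_1=u_2=0 & \text{on }\partial\Om.
\end{cases}
\end{equation}
We deal with the focusing, repulsive case $\mu_1,\mu_2>0>\beta$. The weak
solutions of \eqref{sys} are the critical points on
$H:=H_0^1(\Om)\times H_0^1(\Om)$ of
\[
E(u):=\sum_{i=1}^2\int_\Om\Big(\frac12|\nabla u_i|^2+\frac{\la_i}2u_i^2
-\frac{\mu_i}4u_i^4\Big)+\frac{|\beta|}2\int_\Om u_1^2u_2^2 .
\]
For $N\le3$ they belong to $C^2(\Om)\cap C(\overline\Om)$ by elliptic regularity.

\begin{definition}
A solution $u=(u_1,u_2)$ is \emph{nontrivial} if neither component vanishes
identically, \emph{sign-changing} if each component takes both signs, and
\emph{semi-nodal} if one component takes both signs while the other is positive.
A \emph{nodal domain} of $u_i$ is a connected component of $\{u_i\ne0\}$.
\end{definition}

For $\beta<0$, a nontrivial solution of least energy was found by Lin and Wei
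\cite{LW}. Dancer, Wei and Weth \cite{DWW} obtained infinitely many positive
solutions when $\la_1=\la_2$, $\mu_1=\mu_2$ and $\beta\le-\mu_1$, and Sato and
Wang \cite{SW} obtained, for general coefficients, infinitely many solutions with
a positive component. In particular, large energy does not force a change of
sign. The existence of infinitely many sign-changing solutions was settled by
Chen, Lin and Zou \cite{CLZ} and, independently, by Liu, Liu and Wang \cite{LLW}.
Our purpose is to give a simple proof of this result.

\begin{theorem}[{\cite[Theorem 1.1]{CLZ}}]\label{th1}
Let $\Om$ be a smooth bounded domain in $\R^N$, $N\in\{2,3\}$, and let
$\la_1,\la_2,\mu_1,\mu_2>0>\beta$. Then \eqref{sys} has a sequence of
sign-changing solutions $u^n$ with $E(u^n)\to\infty$ and
\[
\|u_1^n\|_{L^\infty(\Om)}+\|u_2^n\|_{L^\infty(\Om)}\to\infty .
\]
\end{theorem}

The proof in \cite{CLZ} works with a reduced functional under two $L^4$
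constraints. It builds a special pseudogradient from auxiliary linear problems,
shows that its flow preserves neighbourhoods of the cones
$\{\pm u_i\ge0\}$, and uses the vector genus of Tavares and Terracini \cite{TT}.
The proof in \cite{LLW} rests on a minimax theory in the presence of several
invariant sets, and the later one by Zhou and Liu \cite{ZL} combines invariant
sets with a truncation. Clapp and Szulkin \cite{CS} gave a simple Nehari-type
setting which produces infinitely many nontrivial solutions, but does not show
that they change sign. For a related system, Fu and Zhao \cite{FZ} recently
proposed to use the genus on the nodal Nehari set. On that route one has to face
the fact that $v\mapsto\int|\nabla v^\pm|^2$ is not differentiable on $H^1$; see
\cite{BW}.

Our proof uses none of these tools. We replace $E$ by $I=\Theta E$, where the
weight $\Theta$ is a nondecreasing function of the four numbers
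$\int(u_i^\pm)^4$, equal to $0$ if one of them is zero and to $1$ if none of them
is small. When a small signed part $u_i^\pm$ is scaled up, both $E$ and $\Theta$
increase. Hence at positive levels $I$ has no critical points in the region where
it differs from $E$, and the location of the critical points takes care of itself.
The second observation is that the equality of the $L^4$ norms of the two
components, although an even condition, can be enforced by odd equations. This
is why the classical Borsuk--Ulam theorem suffices.

\begin{remark}
Several ingredients are taken from earlier work. Test spaces with disjoint
supports, and odd maps made of orthogonality conditions and of the differences
$\int(u_i^+)^4-\int(u_i^-)^4$, are used in \cite{CLZ}, following \cite{TT}.
The fact that a solution cannot have a small nonzero signed part also underlies
the method of invariant cones \cite{BLW}. The compactness condition is Cerami's
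\cite{C}. Modifying a functional and showing afterwards that the modification is
inactive is a familiar strategy, as in the penalization of \cite{ByW}. We have
not found the weight $\Theta$ in the literature.
\end{remark}

The other two existence theorems of \cite{CLZ} for bounded domains follow with
little extra work.

\begin{theorem}[{\cite[Theorem 1.2]{CLZ}}]\label{th2}
Under the hypotheses of Theorem \ref{th1}, $E$ attains its minimum over the
sign-changing solutions, and each component of a minimizer has exactly two nodal
domains.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{CLZ}}]\label{th3}
Under the hypotheses of Theorem \ref{th1}, there are solutions $u^n$, $n\ge2$,
such that
\begin{itemize}
\item[$(1)$] $u_1^n$ takes both signs and $u_2^n>0$;
\item[$(2)$] $E(u^n)\to\infty$ and
$\|u_1^n\|_{L^\infty(\Om)}+\|u_2^n\|_{L^\infty(\Om)}\to\infty$;
\item[$(3)$] $u_1^n$ has at most $n$ nodal domains, and for $n=2$ the solution
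minimizes $E$ over all nontrivial solutions with a sign-changing first component.
\end{itemize}
\end{theorem}

Our notation is as follows. We write $|v|_4$ for the $L^4$ norm,
$\|v\|_{\la_i}^2:=\int_\Om(|\nabla v|^2+\la_iv^2)$, and
$\|u\|^2:=\|u_1\|_{\la_1}^2+\|u_2\|_{\la_2}^2$. Gradients are taken in this Hilbert
norm. For numbers and functions, $v^\pm:=\max\{\pm v,0\}$. We fix an orthonormal
basis $e_1,e_2,\dots$ of $H_0^1(\Om)$ for the scalar product
$\langle\cdot,\cdot\rangle$ of $\|\cdot\|_{\la_1}$.

Section 2 contains the whole proof of Theorem \ref{th1}. Theorems \ref{th2} and
\ref{th3} are derived in Sections 3 and 4, and Section 5 treats $\Om=\R^N$. We do
not revisit the limit $\beta\to-\infty$ studied in \cite{CLZ}.

\section{Proof of Theorem \ref{th1}}

By the Sobolev inequality we can fix $\delta>0$ such that
\begin{equation}\label{delta}
\mu_i|v|_4^4\le\tfrac12\|v\|_{\la_i}^2
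\quad\text{whenever } v\in H_0^1(\Om),\ |v|_4^4\le2\delta,\ i=1,2.
\end{equation}
Split $u\in H$ into its four signed parts
\[
P_1u=(u_1^+,0),\quad P_2u=(-u_1^-,0),\quad P_3u=(0,u_2^+),\quad P_4u=(0,-u_2^-),
\]
and put $m_k(u):=\delta^{-1}\int_\Om|P_ku|^4$. Note that $\|P_ku\|\le\|u\|$. Since
the coupling term contributes a nonnegative amount to $E'(u)P_ku$,
\eqref{delta} gives
\begin{equation}\label{small}
E'(u)P_ku\ge\tfrac12\|P_ku\|^2\quad\text{if } m_k(u)\le2 .
\end{equation}
Let $\theta(s):=s(2-s)$ for $0\le s\le1$ and $\theta(s):=1$ for $s\ge1$, and define
\[
\Theta(u):=\prod_{k=1}^4\theta(m_k(u))\in[0,1],\qquad I(u):=\Theta(u)E(u).
\]
The functional $I$ is even. It is of class $C^1$ with a locally Lipschitz
gradient, because the same is true of $E$, $m_k$ and $\theta$.

\begin{lemma}\label{cerami}
Suppose that $I(u^n)\to c>0$ and $(1+\|u^n\|)\|\nabla I(u^n)\|\to0$. Then a
subsequence of $(u^n)$ converges in $H$ to a sign-changing solution $u$ of
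\eqref{sys} with $E(u)=c$.
\end{lemma}

\begin{proof}
Observe that $m_l'(u)P_ku$ equals $4m_k(u)$ if $l=k$, and $0$ otherwise. So if
$I(u)>0$, in which case all $m_k(u)$ are positive, then
\[
I'(u)P_ku=\Theta(u)E'(u)P_ku+\kappa(m_k(u))I(u),
\qquad \kappa(s):=\frac{4s\theta'(s)}{\theta(s)}\ge0 .
\]
By \eqref{small}, for large $n$ we get
\begin{equation}\label{key}
I'(u^n)P_ku^n\ge\tfrac12\Theta(u^n)\|P_ku^n\|^2+\kappa(m_k(u^n))I(u^n)
\quad\text{if } m_k(u^n)\le2 .
\end{equation}
The left side tends to $0$, and both terms on the right are nonnegative. For
$0<s\le\frac12$ we have $\kappa(s)=8(1-s)/(2-s)\ge\frac83$. Hence the second term
shows that $m_k(u^n)>\frac12$ for all $k$ and all large $n$. Consequently
$\Theta(u^n)$ and $\|P_ku^n\|$ are bounded away from $0$, and now the first term
shows that $m_k(u^n)>2$ for all $k$ and all large $n$.

Thus $I=E$ in a neighbourhood of $u^n$, and
$\|u^n\|^2=4E(u^n)-E'(u^n)u^n\to4c$. Along a subsequence, $u^n$ converges in
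$L^4\times L^4$. We have $\nabla E(u)=u-K(u)$, where
\[
K_i(u)=(-\Delta+\la_i)^{-1}(\mu_iu_i^3+\beta u_iu_j^2),\qquad j\ne i,
\]
and $K$ is continuous from $L^4\times L^4$ to $H$. So $u^n=K(u^n)+o(1)$ converges
in $H$. The limit $u$ satisfies $E'(u)=0$, $E(u)=c$ and $m_k(u)\ge2$ for all $k$.
\end{proof}

Let $\eta^t(u)$ be the solution of
\[
\dot\eta=-I(\eta)^+\,\nabla I(\eta),\qquad \eta^0(u)=u .
\]
The vector field is odd and locally Lipschitz. Along a trajectory $I$ is
nonincreasing and $\frac{d}{dt}\frac12(I(\eta)^+)^2=-\|\dot\eta\|^2$. Integrating
and using the Cauchy--Schwarz inequality, we find that on the interval of existence
\begin{equation}\label{length}
\int_0^t\|\dot\eta\|^2\le\tfrac12(I(u)^+)^2,\qquad
\|\eta^t(u)-\eta^s(u)\|\le I(u)^+|t-s|^{1/2}.
\end{equation}
In particular, the trajectory has a limit at any finite time, so it exists for all
$t\ge0$. Each map $\eta^t:H\to H$ is continuous and odd, and
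\begin{equation}\label{fix}
\eta^t(u)=u\quad\text{if } I(u)\le0 .
\end{equation}

\begin{lemma}\label{flow}
Let $Q$ be a closed subset of a finite-dimensional subspace of $H$, with
$E(x)\to-\infty$ as $\|x\|\to\infty$ in $Q$, and let $b>0$. Suppose that for every
$t\ge0$ there is $x\in Q$ with $I(\eta^t(x))\ge b$. Then \eqref{sys} has a
sign-changing solution $u$ with $b\le E(u)\le\max_QE$.
\end{lemma}

\begin{proof}
The sets $\{x\in Q:I(\eta^t(x))\ge b\}$ are nonempty and closed, they decrease
with $t$, and they lie in the compact set $\{x\in Q:E(x)\ge b\}$. So they have a
common point $x$, and $I(\eta^t(x))$ decreases to some $c\in[b,E(x)]$. By
\eqref{length},
\[
\int_0^\infty\|\nabla I(\eta^t(x))\|^2\,dt<\infty,\qquad
\|\eta^t(x)\|\le\|x\|+I(x)\sqrt t .
\]
As $1/t$ is not integrable at infinity, there are $t_n\to\infty$ with
$t_n\|\nabla I(\eta^{t_n}(x))\|^2\to0$. Lemma \ref{cerami} applies to
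$u^n=\eta^{t_n}(x)$.
\end{proof}

We recall the Borsuk--Ulam theorem (see \cite[\S4]{D}): \emph{if $U$ is a bounded
open neighbourhood of $0$ in $\R^l$ with $U=-U$, then every continuous odd map
$\partial U\to\R^{l-1}$ has a zero.} For $n\ge0$ set
\[
S_n:=\{u\in H:\ m_k(u)=1\text{ for }1\le k\le4,\ \
\langle u_1,e_j\rangle=0\text{ for }1\le j\le n\}.
\]
Take disjoint balls $B_1,B_2\subset\Om$ and subspaces $X_i\subset H_0^1(B_i)$ of
dimension $n+3$, and let $X:=X_1\times X_2$. The coupling term vanishes on $X$, so
$E(x)\to-\infty$ as $\|x\|\to\infty$ in $X$.

\begin{lemma}\label{link}
For every $t\ge0$, the set $\eta^t(X)$ meets $S_n$.
\end{lemma}

\begin{proof}
For $x=(x_1,x_2)\in X$ write $\gamma(x):=\eta^t(x)$ and $a_k(x):=m_k(\gamma(x))$.
Replacing $x$ by $-x$ exchanges $a_1$ with $a_2$ and $a_3$ with $a_4$. By
\eqref{fix}, $\gamma(x)=x$ if $x_1=0$, if $x_2=0$, or if $\|x\|$ is large. Hence
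\[
U:=\{x\in X:\ a_1+a_2+a_3+a_4<4\}
\]
is a bounded, open, symmetric neighbourhood of $0$ in $X$, and the function
$d:=a_1+a_2-a_3-a_4$ is even. Identify each of $X_1,X_2$ linearly with $\R^{n+3}$,
and consider the continuous odd map
\[
g(x):=\big(d^+x_1+d^-x_2,\ \ a_1-a_2,\ \ a_3-a_4,\ \
\langle\gamma_1,e_1\rangle,\dots,\langle\gamma_1,e_n\rangle\big)\in\R^{2n+5}.
\]
Since $\dim X=2n+6$, $g$ has a zero $x\in\partial U$. If $d(x)>0$, then $x_1=0$,
so $\gamma(x)=x$ and $a_1=a_2=0$, which contradicts $d(x)>0$. In the same way
$d(x)<0$ is impossible. Thus $d(x)=0$, and the four numbers $a_k(x)$ are equal.
Their sum is $4$, so $\gamma(x)\in S_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $b_n:=\inf_{S_n}I$. For $u\in S_n$ we have $\Theta(u)=1$ and
$|u_1|_4^4=|u_2|_4^4=2\delta$, so \eqref{delta} gives
\begin{equation}\label{lower}
I(u)=E(u)\ge\tfrac38\|u\|^2 .
\end{equation}
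Hence $0<b_0\le b_1\le\cdots$. If $(b_n)$ were bounded, there would be a bounded
sequence $z^n\in S_n$. Its first components would tend to $0$ weakly in
$H_0^1(\Om)$, hence strongly in $L^4$, although $|z_1^n|_4^4=2\delta$. So
$b_n\to\infty$.

By Lemma \ref{link}, we may apply Lemma \ref{flow} with $Q=X$ and $b=b_n$. We
obtain sign-changing solutions $u^n$ with $E(u^n)\ge b_n\to\infty$. Finally, every
solution satisfies $E'(u)u=0$, and therefore
\begin{equation}\label{sup}
4E(u)=\|u\|^2\le\sum_{i=1}^2\mu_i|u_i|_4^4
\le|\Om|\sum_{i=1}^2\mu_i\|u_i\|_{L^\infty(\Om)}^4 .
\end{equation}
This proves the theorem.
\end{proof}

\begin{remark}
The proof extends to $p$ equations with couplings $\beta_{ij}=\beta_{ji}\le0$.
The weight then has $2p$ factors, $\dim X_i=n+p+1$, and
$U=\{\sum_ka_k<2p\}$. With $d_i:=|\gamma_i|_4-\min_j|\gamma_j|_4$, one replaces
the equation $d^+x_1+d^-x_2=0$ by $d_1x_1=\dots=d_px_p$. As some $d_j$ vanishes,
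these equations force all $d_i$ to vanish. The total number of scalar equations is
$(p-1)(n+p+1)+p+n=\dim X-1$.
\end{remark}

\section{Proof of Theorem \ref{th2}}

Let $u$ be a solution. A \emph{piece} of $u_i$ is a function $u_i\chi_D$, where
$D$ is a nodal domain of $u_i$. It belongs to $H_0^1(\Om)$, being, up to sign, the
limit as $\varepsilon\to0$ of the compactly supported Lipschitz functions
$(|u_i|-\varepsilon)^+\chi_D$. The following computation is that of
\cite[Lemma 3.1]{CLZ}.

\begin{lemma}\label{pieces}
Let $u$ be a solution, let $v_1,\dots,v_p$ be distinct pieces of $u_1$, and let
$w_1,\dots,w_q$ be distinct pieces of $u_2$. Put
$Y:=\operatorname{span}\{v_j\}\times\operatorname{span}\{w_l\}$. Then
$E\to-\infty$ at infinity in $Y$, and $\max_YE\le E(u)$. The inequality is strict
if some piece of $u_1$ or $u_2$ has been left out.
\end{lemma}

\begin{proof}
Testing \eqref{sys} with $v_j$ gives
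$|\beta|\int v_j^2u_2^2=\mu_1|v_j|_4^4-\|v_j\|_{\la_1}^2$, and similarly for
$w_l$. Since $2s_j^2t_l^2\le s_j^4+t_l^4$, we also have
\[
2\int_\Om\Big(\sum_js_jv_j\Big)^2\Big(\sum_lt_lw_l\Big)^2
\le\sum_js_j^4\int_\Om v_j^2u_2^2+\sum_lt_l^4\int_\Om w_l^2u_1^2 .
\]
With $h(s):=s^2/2-s^4/4$, it follows that
\[
E\Big(\sum_js_jv_j,\sum_lt_lw_l\Big)
\le\sum_jh(s_j)\|v_j\|_{\la_1}^2+\sum_lh(t_l)\|w_l\|_{\la_2}^2 .
\]
It remains to note that $h\le\frac14$, $h(\pm\infty)=-\infty$ and
$E(u)=\frac14\|u\|^2$.
\end{proof}

We also use Miranda's theorem \cite{M}: \emph{a continuous map
$f:[0,R]^l\to\R^l$ has a zero if, for each $k$, $f_k<0$ on the face $s_k=0$ and
$f_k>0$ on the face $s_k=R$.}

\begin{proof}[Proof of Theorem \ref{th2}]
By \eqref{small}, a sign-changing solution $u$ has $m_k(u)>2$ for all $k$. So it
is a critical point of $I$, and $I(u)=E(u)=\frac14\|u\|^2$ is bounded below by a
positive constant. Lemma \ref{cerami}, applied to a minimizing sequence, shows
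that the minimum is attained.

Let $u$ be a minimizer. Choose pieces $v_1\ge0\ge v_2$ of $u_1$ and
$w_1\ge0\ge w_2$ of $u_2$, let $Y$ be as in Lemma \ref{pieces}, and put
\[
x(s):=(s_1v_1+s_2v_2,\ s_3w_1+s_4w_2),\qquad s\in[0,R]^4 .
\]
Here $m_k(x(s))$ is a positive multiple of $s_k^4$. For large $R$ we have
$I(x(s))\le0$ on the boundary of the cube, and $m_k(x(s))>1$ when $s_k=R$. By
\eqref{fix}, Miranda's theorem applies to $f_k(s):=m_k(\eta^t(x(s)))-1$. Hence
$\eta^t(Y)$ meets $S_0$ for every $t\ge0$, and Lemma \ref{flow} gives a
sign-changing solution with energy at most $\max_YE$. Thus $E(u)\le\max_YE$, and by
Lemma \ref{pieces} the solution $u$ has no further pieces.
\end{proof}

\section{Proof of Theorem \ref{th3}}

Let $\mathcal K$ be the set of solutions with $u_1$ sign-changing and $u_2>0$. As
in \cite{CLZ}, we remove the negative part of $u_2$ from the focusing term. We
also drop the corresponding factor of the weight:
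\[
\widetilde E(u):=E(u)+\frac{\mu_2}4|u_2^-|_4^4,\qquad
\widetilde I(u):=\widetilde E(u)\prod_{k=1}^3\theta(m_k(u)).
\]
If $u$ is a critical point of $\widetilde E$, testing with $P_4u$ gives $u_2^-=0$.
So $u$ solves \eqref{sys}, and by the strong maximum principle $u_2>0$ unless
$u_2\equiv0$. Inequality \eqref{small} holds for $\widetilde E$ when $k\le3$.
Therefore the proofs of Lemmas \ref{cerami} and \ref{flow} apply to
$\widetilde E$, $\widetilde I$ and the corresponding flow $\tilde\eta^t$, with
$k\le3$, and they produce solutions in $\mathcal K$. This flow fixes the points
where $\widetilde I\le0$ and commutes with $(u_1,u_2)\mapsto(-u_1,u_2)$. For
$n\ge2$ let
\[
\widetilde S_n:=\{u\in H:\ m_k(u)=1\text{ for }1\le k\le3,\ \
\langle u_1,e_j\rangle=0\text{ for }1\le j\le n-2\}.
\]
On this set \eqref{lower} holds for $\widetilde I=\widetilde E$. As before, the
numbers $\tilde b_n:=\inf_{\widetilde S_n}\widetilde I$ are positive and tend to
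$\infty$.

\begin{lemma}\label{semi}
Let $X_1\subset H_0^1(\Om)$ be a subspace of dimension $n\ge2$, let
$0\le w\in H_0^1(\Om)\setminus\{0\}$, and suppose that $E\to-\infty$ at infinity in
$Y:=X_1\times\R w$. Then there is $u\in\mathcal K$ with
$\tilde b_n\le E(u)\le\max_YE$.
\end{lemma}

\begin{proof}
On $Q:=X_1\times\{sw:s\ge0\}$ we have $\widetilde E=E$. By the analogue of Lemma
\ref{flow}, it is enough to show that $\tilde\eta^t(Q)$ meets $\widetilde S_n$ for
each $t\ge0$. For $(x,y)\in X_1\times\R^n$ put
\[
\gamma(x,y):=\tilde\eta^t(x,|y|w),\qquad a_k:=m_k\circ\gamma,\qquad
d:=a_1+a_2-2a_3 .
\]
Then $\gamma_1$ is odd in $(x,y)$, while $\gamma_2$ and $d$ are even. Moreover
$\gamma(x,y)=(x,|y|w)$ if $x=0$, if $y=0$, or if $(x,y)$ is large. Identify $X_1$
with $\R^n$. By the Borsuk--Ulam theorem, the odd map
\[
\big(d^+x+d^-y,\ \ a_1-a_2,\ \
\langle\gamma_1,e_1\rangle,\dots,\langle\gamma_1,e_{n-2}\rangle\big)\in\R^{2n-1}
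\]
has a zero on the boundary of $\{a_1+a_2+a_3<3\}\subset\R^{2n}$. At this zero,
$d>0$ would give $x=0$ and $a_1=a_2=0$, and $d<0$ would give $y=0$ and $a_3=0$.
Both are absurd. So $a_1=a_2=a_3=1$ and $\gamma(x,y)\in\widetilde S_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Lemma \ref{semi}, with $X_1$ and $w$ supported in disjoint balls, shows that
$\{u\in\mathcal K:E(u)\ge\tilde b_n\}$ is nonempty. By \eqref{small}, its elements
are critical points of $\widetilde I$ with $\widetilde I=E$. So, by the analogue of
Lemma \ref{cerami}, $E$ attains its minimum over this set at some $u^n$. Then
$(1)$ holds, and $(2)$ follows from $\tilde b_n\to\infty$ and \eqref{sup}.

Suppose that $u_1^n$ has more than $n$ pieces. Let $X_1$ be spanned by $n$ of them
and let $w=u_2^n$. Lemmas \ref{pieces} and \ref{semi} give $u\in\mathcal K$ with
$\tilde b_n\le E(u)<E(u^n)$, a contradiction.

Finally, let $z$ be a nontrivial solution with $z_1$ sign-changing. Let $X_1$ be
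spanned by two pieces of $z_1$, and let $w$ be the absolute value of a piece of
$z_2$. The same two lemmas give $u\in\mathcal K$ with
$\tilde b_2\le E(u)\le E(z)$. Hence $E(u^n)\le E(z)$ for $n=2$.
\end{proof}

\section{The entire space case}

Now let $\Om=\R^N$, $N\in\{2,3\}$, the boundary condition being $u(x)\to0$ as
$|x|\to\infty$. The next statement contains \cite[Theorems 6.1 and 6.2]{CLZ}.

\begin{theorem}
Let $\la_1,\la_2,\mu_1,\mu_2>0>\beta$. Then Theorems \ref{th1}--\ref{th3} hold for
$\Om=\R^N$ within the class of radial solutions in $H^1(\R^N)\times H^1(\R^N)$,
with the assertions on $L^\infty$ norms omitted.
\end{theorem}

\begin{proof}
Replace $H_0^1(\Om)$ by the space of radial functions in $H^1(\R^N)$, and the
disjoint balls by disjoint annuli centred at the origin. This space embeds
compactly in $L^4(\R^N)$ \cite{S} and is stable under $v\mapsto v^\pm$. Since the
gradients of $E$ and $\widetilde E$ at a radial pair are radial, the critical
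points we find are solutions. They lie in $H^2(\R^N)\times H^2(\R^N)$, so they are
continuous and vanish at infinity, and their pieces are radial. Apart from the
compact embedding, the boundedness of $\Om$ was used only in the last inequality
of \eqref{sup}. The proofs in Sections 2--4 therefore apply unchanged.
\end{proof}

\end{document}
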